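\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[square,authoryear]{natbib}
\usepackage{palatino}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ga}{\mathfrak a}
\newcommand{\Da}{\mathcal D(\ga)}
\newcommand{\ee}{\mathbf e}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Additive processes and orthogonalisation under basis risk:\\ a short proof}
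\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\\
Laachir and Russo computed the F\"ollmer-Schweizer decomposition of a claim $g(X_T,S_T)$ when only $S$ is traded, $(X,S)$ is the exponential of an additive process and $g$ is a Fourier-Laplace transform. We give a short, self-contained proof of their theorem, under weaker hypotheses. The value process of a power claim is its conditional expectation times a deterministic factor. A single elementary inequality then bounds its decomposition by the $L^2$ norm of the claim, with a constant independent of the exponent, and the ordinary Fubini theorem gives the general case.

\medskip
\noindent MSC Classification 2020: 60G51; 60G44; 60H05; 60H30; 91G20.

\section{Introduction}

An agent faces basis risk when a claim depends on a price $X$ that can be observed but not traded, so that a correlated asset $S$ has to be used for hedging. For quadratic criteria, the hedge of a claim $h$ is obtained from its F\"ollmer-Schweizer (F-S) decomposition
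\begin{equation}\label{EFS}
h=h_0+\int_0^T Z_u\,dS_u+O_T,
\end{equation}
in which $O$ is a martingale orthogonal to the martingale part of $S$, see \cite{FS}. General existence results are due to \cite{Sch} and \cite{MS}. They do not give $Z$ in closed form.

\cite{HKK} found a closed form for exponential L\'evy processes, by treating the powers $S_T^z$ first and then integrating in $z$. \cite{GOR} carried this over to additive processes. \cite{LR} obtained the corresponding result under basis risk: if $(X,S)$ is the exponential of an additive process and
\begin{equation}\label{Eh}
h=\int_{\CC^2}X_T^{z_1}S_T^{z_2}\,\Pi(dz),
\end{equation}
then the terms of \eqref{EFS} are explicit integrals against $\Pi$. This is the theorem of their Section 4.2, which we regard as the main result of that paper. They derive it from a verification theorem for backward stochastic differential equations (BSDEs), stated in their Section 3.1.

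In these three works the difficulty is to control the decomposition of a power claim uniformly in $z$, whose imaginary part is unbounded. This is done by a chain of pointwise bounds on the time derivatives of cumulants, see \cite[Lemma 3.4]{HKK} and \cite[Lemma 3.28]{GOR}. \cite{LR} use a four-part analogue of the latter lemma. They also construct a martingale problem for $(X,S)$, check that two functions lie in its domain, and appeal to \cite{MS} for uniqueness.

When $S$ is a martingale the difficulty disappears, since the decomposition is an orthogonal projection. Its interchange with Fourier integrals was established by \cite{DHK}, and \cite{WW} give a version based on $L^2$-valued Bochner integrals. In the presence of a drift, one could replace the projection by the continuity theorem of \cite{MS}, but the estimate would then be hidden in that theorem. A different method, based on Malliavin-Skorohod calculus, is applied by \cite{Arai} to call options in pure jump additive models without basis risk.

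We keep the two steps of \cite{HKK}, and simplify the argument in three ways.
\begin{enumerate}[label=\arabic*)]
\item For $h^z=X_T^{z_1}S_T^{z_2}$ we write the value process as $b_t\,\E[h^z|\cF_t]$, with $b$ deterministic. Going backwards from $T$, the second factor decays in $L^2$ at an explicit exponential rate. Up to a constant, $b$ grows at most at half that rate. This comparison replaces the whole chain of cumulant bounds.
\item We integrate in $z$ two martingales that are defined path by path. No generator, domain or stochastic Fubini theorem is needed.
\item We prove uniqueness directly, so that no result on BSDEs or F-S decompositions is quoted.
\end{enumerate}

Section \ref{S2} sets up the model and computes its brackets. Section \ref{S3} contains the verification theorem of \cite{LR}; it is included for completeness and can be skipped. Section \ref{S4} proves the main result, Theorem \ref{TFS}. The Appendix records why the cumulants in the statement are well defined and measurable. The Markov semigroup and diffusion examples of \cite{LR} are not discussed.

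\section{The model and its brackets}\label{S2}

\subsection{General considerations}

We fix $T>0$ and a space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ satisfying the usual conditions. The norm of $L^2(\PP)$ is $\|\cdot\|_2$, and $\|V\|_t$ is the total variation of $V$ on $[0,t]$. Martingales may be complex valued. Brackets are bilinear, and $\langle N\rangle:=\langle N,\overline N\rangle$. We write $U\simeq U'$ if $U-U'$, minus its initial value, is a local martingale.

The traded price is a real special semimartingale with canonical decomposition $S=S_0+M+V$. We denote by $L^2(M)$ the space of predictable processes $Z$ such that
\[
\|Z\|_M^2:=\E\int_0^T|Z|^2\,d\langle M\rangle<\infty,
\]
and by $\Theta$ the set of those $Z\in L^2(M)$ for which $\int_0^T|Z|\,d\|V\|\in L^2(\PP)$.

\begin{definition}
An {\bf F-S decomposition} of $h\in L^2(\cF_T)$ is a triplet $(h_0,Z,O)$ satisfying \eqref{EFS}, where $h_0$ is $\cF_0$-measurable, $Z\in\Theta$, and $O$ is a square integrable martingale with $O_0=0$ and $\langle O,M\rangle=0$.
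\end{definition}

\begin{remark}\label{RCrit}
Let $M$ be locally square integrable, $N$ a local martingale, and $Z$ predictable with $\int_0^T|Z|^2d\langle M\rangle<\infty$ a.s. Suppose that $\langle N,M\rangle=\int Z\,d\langle M\rangle$, that is, $NM\simeq\int Z\,d\langle M\rangle$. Then, by linearity of the bracket, the local martingale $O:=N-N_0-\int Z\,dM$ satisfies $\langle O,M\rangle=0$.
\end{remark}

From stochastic calculus we use integration by parts, It\^o's isometry, Doob's $L^2$ inequality and the Kunita-Watanabe decomposition, see \cite[Section IV.3]{Protter}. The last one is needed in the following form. If $H$ and $M$ are square integrable martingales and $M$ is real, there is a predictable $\theta$ such that
\begin{equation}\label{EKW}
d\langle H,M\rangle=\theta\,d\langle M\rangle,\qquad |\theta|^2d\langle M\rangle\le d\langle H\rangle.
\end{equation}

\subsection{Exponential of additive processes}\label{SAdd}

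Let $\Lambda=(\Lambda^1,\Lambda^2)$ be an $\R^2$-valued additive process. Thus $\Lambda$ is adapted, c\`adl\`ag and continuous in probability, $\Lambda_0=0$, and $\Lambda_t-\Lambda_u$ is independent of $\cF_u$ for $u\le t$. We set $X=\exp(\Lambda^1)$, $S=\exp(\Lambda^2)$, $\ee=(0,1)$ and, for $z\in\CC^2$,
\[
h^z:=X_T^{z_1}S_T^{z_2}=e^{z\cdot\Lambda_T},\qquad
D:=\{z: h^z\in L^1(\PP)\},\qquad D/2=\{z:h^z\in L^2(\PP)\}.
\]
For $z\in D$, the cumulant $t\mapsto\kappa_t(z)$ is the continuous logarithm of $t\mapsto\E[e^{z\cdot\Lambda_t}]$ that vanishes at $0$, see the Appendix. By independence of the increments,
\begin{equation}\label{EH}
H^z_t:=\exp\big(z\cdot\Lambda_t+\kappa_T(z)-\kappa_t(z)\big)=\E[h^z|\cF_t].
\end{equation}
Neither $H^z$ nor $H^z_-$ ever vanishes. If $z,w\in D/2$, then $z+w\in D$ by Cauchy-Schwarz, and we put
\[
\rho_t(z,w):=\kappa_t(z+w)-\kappa_t(z)-\kappa_t(w),\qquad q^z_t:=\rho_t(z,\bar z).
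\]

\begin{assumption}\label{AS}
We have $\ee\in D/2$. With $\rho^S:=\rho(\ee,\ee)$, there is a real function $\alpha\in L^2(d\rho^S)$ such that $\kappa_t(\ee)=\int_0^t\alpha\,d\rho^S$ for all $t$. We write $K_t:=\int_0^t\alpha^2d\rho^S$.
\end{assumption}

The function $\rho^S$ is non-decreasing by item 1) below, whose proof does not use this assumption. The lemma corresponds to \cite[Lemma 3.2 and (22)]{HKK}.

\begin{lemma}\label{LBr}
Suppose Assumption \ref{AS} and let $z,w\in D/2$.
\begin{enumerate}[label=\arabic*)]
\item $\rho(z,w)$ has bounded variation and $d\langle H^z,H^w\rangle=H^z_-H^w_-\,d\rho(z,w)$. In particular $q^z$ is non-decreasing. Moreover
\begin{equation}\label{EDecay}
\E|H^z_t|^2=e^{-(q^z_T-q^z_t)}\,\|h^z\|_2^2.
\end{equation}
\item $S$ is a special semimartingale, $M$ is square integrable, and
\[
dV=S_-\alpha\,d\rho^S,\qquad d\langle M\rangle=S_-^2\,d\rho^S,\qquad
d\langle H^z,M\rangle=H^z_-S_-\,d\rho(z,\ee).
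\]
\item The density $\gamma(z):=d\rho(z,\ee)/d\rho^S$ exists, and $|\gamma(z)|^2d\rho^S\le dq^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By \eqref{EH},
\begin{equation}\label{EProd}
H^z_tH^w_t=e^{\rho_t(z,w)-\rho_T(z,w)}H^{z+w}_t.
\end{equation}
Taking expectations with $w=\bar z$ gives \eqref{EDecay}. For general $w$, it shows that $e^{\rho_t(z,w)}$ is a constant multiple of $\E[H^z_tH^w_t]=H^z_0H^w_0+\E\langle H^z,H^w\rangle_t$. This function has bounded variation, hence so does the continuous logarithm $\rho(z,w)$. Integration by parts on the right of \eqref{EProd} now gives $H^zH^w\simeq\int H^z_-H^w_-\,d\rho(z,w)$.

2) We have $S=cH^{\ee}$ with $c_t=e^{\kappa_t(\ee)-\kappa_T(\ee)}$, so $dS=c\,dH^{\ee}+S_-\alpha\,d\rho^S$. Thus $M=\int c\,dH^{\ee}$, and the brackets follow from 1).

3) Apply \eqref{EKW} to $H^z$. By 1) and 2) it reads
\[
d\rho(z,\ee)=\frac{\theta S_-}{H^z_-}\,d\rho^S,\qquad
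\Big|\frac{\theta S_-}{H^z_-}\Big|^2d\rho^S\le dq^z\qquad\text{a.s.}
\]
It suffices to evaluate this at one $\omega$.
\end{proof}

By item 2) and Cauchy-Schwarz, every predictable $Z$ satisfies
\begin{equation}\label{ECS}
\Big(\int_u^t|Z|\,d\|V\|\Big)^2\le(K_t-K_u)\int_u^t|Z|^2d\langle M\rangle,\qquad u\le t.
\end{equation}
In particular $\Theta=L^2(M)$.

\section{The BSDE and the deterministic problem}\label{S3}

The proof of the verification theorem in \cite{LR} is already short, and the one below is a condensed form of theirs. Section \ref{S4} does not use it.

In this section only, $(X,S)$ is any adapted c\`adl\`ag process which, together with its left limits, takes values in an open set $\cO\subset\R^2$. For a function $\varphi$ on $[0,T]\times\cO$, we write $\varphi_-$ for the process $\varphi(t,X_{t-},S_{t-})$. Let $A$ be a continuous adapted process of bounded variation, with $dA\ll d\varrho$ for a deterministic measure $d\varrho$. Let $\ga$ map a set $\Da$ of continuous functions to Borel functions. We suppose that $(X,S)$ solves the {\bf strong martingale problem}
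\[
\int_0^T|\ga(\varphi)_-|\,d\|A\|<\infty\ \text{ a.s.},\qquad
\varphi(\cdot,X,S)\simeq\int\ga(\varphi)_-\,dA,\qquad\varphi\in\Da.
\]
We also suppose that $\id(t,x,s):=s$ and $\id^2$ belong to $\Da$, and we put $\widetilde\ga(y):=\ga(y\,\id)-y\,\ga(\id)-\id\,\ga(y)$.

Given a driver $f$ and a terminal function $g$, consider the BSDE
\begin{equation}\label{EBSDE}
Y_t=g(X_T,S_T)+\int_t^TF\,dA-\int_t^TZ\,dM-(O_T-O_t),\qquad F_u:=f(u,X_{u-},S_{u-},Y_{u-},Z_u).
\end{equation}
A solution consists of an adapted $Y$, a predictable $Z$ with $\int_0^T|Z|^2d\langle M\rangle+\int_0^T|F|\,d\|A\|<\infty$ a.s., and a local martingale $O$ with $O_0=0$ and $\langle O,M\rangle=0$.

\begin{theorem}
Let $y$ and $y\,\id$ belong to $\Da$, with $y(T,\cdot)=g$, and let $v$ be Borel and locally bounded. Suppose that, for $d\varrho$-a.e.\ $t$, we have on $\cO$
\[
\ga(y)=-f(\cdot,y,v),\qquad\widetilde\ga(y)=v\,\widetilde\ga(\id).
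\]
Then $Y:=y(\cdot,X,S)$, $Z:=v_-$ and $O:=Y-Y_0+\int F\,dA-\int Z\,dM$ solve \eqref{EBSDE}.
\end{theorem}

\begin{proof}
By the first equation, $F$ is $d\|A\|$-integrable and $N:=Y+\int F\,dA$ is a local martingale. Since $A$ and $V=\int\ga(\id)_-\,dA$ are continuous,
\[
[N,M]=[Y,S]\simeq YS-\int Y_-\,dS-\int S_-\,dY\simeq\int\widetilde\ga(y)_-\,dA.
\]
The same computation for $\id$ shows that $M$ is locally square integrable, with $\langle M\rangle=\int\widetilde\ga(\id)_-\,dA$. The second equation therefore gives $\langle N,M\rangle=\int Z\,d\langle M\rangle$. As $Z$ has bounded paths, Remark \ref{RCrit} applies. Finally, \eqref{EBSDE} follows from the definition of $O$ and the terminal condition.
\end{proof}

\section{The explicit F\"ollmer-Schweizer decomposition}\label{S4}

We return to the setting of Section \ref{SAdd}. Assumption \ref{AS} is in force.

\subsection{General considerations}

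We begin with uniqueness. Working backwards over intervals on which $K$ varies little is a standard device, see \cite{MS}.

\begin{lemma}\label{LU}
If $(h_0,Z,O)$ is an F-S decomposition of $0$, then $h_0=0$, $\|Z\|_M=0$ and $O=0$.
\end{lemma}

\begin{proof}
The process $Y:=h_0+\int Z\,dS+O$ satisfies $Y_T=0$, so each $Y_t$ is square integrable. Suppose that $Y_t=0$, and let $u<t$ with $K_t-K_u\le1/2$. Then
\[
Y_u+\int_u^tZ\,dM+(O_t-O_u)=-\int_u^tZ\,dV,
\]
and the three terms on the left are orthogonal in $L^2(\PP)$. With $J:=\E\int_u^t|Z|^2d\langle M\rangle<\infty$, inequality \eqref{ECS} gives
\[
\|Y_u\|_2^2+J+\|O_t-O_u\|_2^2\le J/2.
\]
All three terms therefore vanish. Since $K$ is continuous and deterministic, finitely many such steps lead from $T$ to $0$.
\end{proof}

\subsection{Claims given by a Fourier-Laplace transform}

For $z\in D/2$ we define, as in \cite{LR},
\[
\lambda(t,z):=\exp\Big(\kappa_T(z)-\kappa_t(z)-\int_t^T\gamma_u(z)\,d\kappa_u(\ee)\Big).
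\]
The integral converges because $\gamma(z)$ and $\alpha$ belong to $L^2(d\rho^S)$. Path by path, we set
\[
Y^z_t:=X_t^{z_1}S_t^{z_2}\lambda(t,z),\qquad
Z^z_t:=\gamma_t(z)\frac{Y^z_{t-}}{S_{t-}},\qquad
N^z_t:=Y^z_t-\int_0^tZ^z\,dV.
\]
The next statement is the heart of the proof.

\begin{proposition}\label{PKey}
For every $z\in D/2$, the processes $N^z$ and $N^zM-\int Z^z\,d\langle M\rangle$ are martingales, and
\begin{equation}\label{EKey}
\|Z^z\|_M\le\|N^z_T\|_2\le\sqrt2\,e^{K_T}\,\|h^z\|_2.
\end{equation}
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(z)$ and $q=q^z$. By \eqref{EH},
\[
Y^z=bH^z,\qquad\text{where }\ b_t:=\exp\Big(-\int_t^T\gamma\alpha\,d\rho^S\Big).
\]
Since $H^z_-\,db=Y^z_-\gamma\alpha\,d\rho^S=Z^z\,dV$, integration by parts gives $N^z=Y^z_0+\int b\,dH^z$. This is a square integrable martingale, and Lemma \ref{LBr} yields
\[
d\langle N^z,M\rangle=Y^z_-S_-\gamma\,d\rho^S=Z^z\,d\langle M\rangle,\qquad
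|Z^z|^2d\langle M\rangle\le|Y^z_-|^2dq=d\langle N^z\rangle.
\]
Only the second inequality in \eqref{EKey} remains to be proved. From $2|\gamma\alpha|\le\frac12|\gamma|^2+2\alpha^2$ and $|\gamma|^2d\rho^S\le dq$ we get $|b_t|^2\le e^{2K_T}e^{(q_T-q_t)/2}$. Multiplying by \eqref{EDecay},
\[
\E|Y^z_t|^2\le e^{2K_T}\|h^z\|_2^2\;e^{-(q_T-q_t)/2}.
\]
As $q$ is continuous and deterministic, with $q_0=0$, it follows that
\[
\|N^z_T\|_2^2=|Y^z_0|^2+\int_0^T\E|Y^z_t|^2\,dq_t
\le e^{2K_T}\|h^z\|_2^2\,\big(2-e^{-q_T/2}\big).\qedhere
\]
\end{proof}

\begin{remark}
Absorbing the drift by Young's inequality is familiar from a priori estimates for BSDEs, see \cite{EH}, and a step of the same kind occurs in \cite[Lemma 3.4]{HKK}. The saving here comes from estimating $\E|Y^z_t|^2$ rather than $\lambda(t,z)$. The cumulants $\kappa(z)$ and $\kappa(2\re z)$ then enter only through the increasing function $q^z$, which is also the integrator, so neither has to be bounded.
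\end{remark}

\begin{assumption}\label{APi}
$\Pi$ is a finite complex Borel measure on $\CC^2$ such that $\int\|h^z\|_2\,|\Pi|(dz)<\infty$.
\end{assumption}

In particular $|\Pi|$ is carried by $D/2$. All integrals in $z$ are taken over that set.

\begin{remark}\label{RHyp}\
\begin{enumerate}[label=\arabic*)]
\item The hypotheses of \cite[Section 4.2]{LR} imply Assumptions \ref{AS} and \ref{APi}. Indeed, with $I_0:=\re(\operatorname{supp}\Pi)$, they include $\ee\in D/2$, $I_0\subset D/2$ and
\[
C:=\sup_{x\in2I_0\cup\{\ee\}}\Big\|\frac{d\kappa(x)}{d\rho^S}\Big\|_\infty<\infty.
\]
Hence $K_T\le C^2\rho^S_T$, and $\|h^z\|_2^2=e^{\kappa_T(2\re z)}\le e^{C\rho^S_T}$ on $\operatorname{supp}\Pi$.
\item Their other hypotheses are not needed. These require that $\Lambda$ be a semimartingale, $\rho^S$ strictly increasing and $I_0$ bounded, and that $d\kappa(z)/d\rho^S$ and $d\kappa(z+\ee)/d\rho^S$ belong to $L^2(d\rho^S)$ for $z\in\operatorname{supp}\Pi$.
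\item In item 1), the existence of the densities is read as part of the hypothesis. It is stated to be automatic in \cite[Section 2.5]{LR}, but it can fail, and uniqueness can fail with it. Take $T=1$ and $\Lambda^2_t=W_t-t/2+c(t)$, where $W$ is a Brownian motion and $c$ is the Cantor function. Then $\rho^S_t=t$ and $\kappa(\ee)=c$. If $\mathcal C$ is the Cantor set, $Z_t=\mathbf 1_{\mathcal C}(t)/S_t$ belongs to $\Theta$ and $\int_0^1Z\,dS=1$, so the claim $1$ has two F-S decompositions.
\end{enumerate}
\end{remark}

By Remark \ref{RHyp}, the following result contains the theorem of \cite[Section 4.2]{LR}.

\begin{theorem}\label{TFS}
Under Assumptions \ref{AS} and \ref{APi}, the claim $h$ in \eqref{Eh} is square integrable and has the F-S decomposition $(Y_0,Z,O)$, where
\begin{align*}
Y_t&=\int X_t^{z_1}S_t^{z_2}\,\lambda(t,z)\,\Pi(dz),\\
Z_t&=\int X_{t-}^{z_1}S_{t-}^{z_2-1}\,\lambda(t,z)\,\gamma_t(z)\,\Pi(dz),\\
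O_t&=Y_t-Y_0-\int_0^tZ_u\,dS_u.
\end{align*}
Almost surely, the first integral converges absolutely for all $t$. The second converges absolutely $d\PP\otimes d\rho^S$-a.e., and $Z$ is set to $0$ elsewhere. The decomposition is unique, and $(Y,Z,O)$ is real valued if $h$ is.
\end{theorem}

\begin{proof}
We use the Borel versions of $\kappa$ and $\gamma$ given in the Appendix, so that $Y^z$, $Z^z$ and $N^z$ depend measurably on $z$. Put
\[
Z^*:=\int|Z^z|\,|\Pi|(dz),\qquad N^*:=\int\sup_{t\le T}|N^z_t|\,|\Pi|(dz).
\]
By \eqref{EKey}, Assumption \ref{APi} and the inequalities of Minkowski and Doob, we have $Z^*\in L^2(M)$ and $N^*\in L^2(\PP)$. By \eqref{ECS} and Cauchy-Schwarz it follows that
\begin{align}
\int\sup_{t\le T}|Y^z_t|\,|\Pi|(dz)&\le N^*+\int_0^TZ^*d\|V\|\ \in L^2(\PP),\label{ED1}\\
\int\sup_{t\le T}\Big|N^z_tM_t-\int_0^tZ^zd\langle M\rangle\Big|\,|\Pi|(dz)
&\le N^*\sup_{t\le T}|M_t|+\int_0^TZ^*d\langle M\rangle\ \in L^1(\PP).\label{ED2}
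\end{align}
Thus $Z=\int Z^z\,\Pi(dz)$ is well defined and belongs to $L^2(M)=\Theta$. By \eqref{ED1} and dominated convergence, $Y=\int Y^z\,\Pi(dz)$ is adapted and c\`adl\`ag, and $Y_T=h\in L^2(\PP)$.

Let $N:=Y-\int Z\,dV$. Fubini's theorem, applied path by path, gives
\[
N_t=\int N^z_t\,\Pi(dz),\qquad
N_tM_t-\int_0^tZ\,d\langle M\rangle=\int\Big(N^z_tM_t-\int_0^tZ^zd\langle M\rangle\Big)\Pi(dz).
\]
Both integrands are martingales by Proposition \ref{PKey}. Since $N^*\in L^2(\PP)$ and \eqref{ED2} holds, Fubini's theorem shows that both integrals are martingales, and that $N$ is square integrable. By Remark \ref{RCrit}, the square integrable martingale $O=N-N_0-\int Z\,dM$ satisfies $\langle O,M\rangle=0$. So $(Y_0,Z,O)$ is an F-S decomposition of $h$.

Uniqueness follows from Lemma \ref{LU} by linearity. If $h$ is real, then $(\im Y_0,\im Z,\im O)$ is an F-S decomposition of $0$, and it vanishes by the same lemma. Then $Y=Y_0+\int Z\,dS+O$ is real as well.
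\end{proof}

\begin{remark}
The hypotheses are strictly weaker than those of \cite{LR}. Let $\Lambda_t=(W^1_t,W^2_{t^2})$, with independent Brownian motions $W^1$ and $W^2$, and let $h=X_T$. Then $\rho^S_t=t^2$ and $\alpha=1/2$, so Theorem \ref{TFS} applies. On the other hand, $d\kappa_t(2,0)/d\rho^S_t=1/t$ is unbounded.
\end{remark}

\appendix
\section{Definition and measurability of $\kappa$ and $\gamma$}

These standard facts are presupposed by the formulae of Theorem \ref{TFS}, whichever way they are proved.

Let $z\in D$, $x=\re z$ and $\Delta=\Lambda_t-\Lambda_u$, with $u\le t$. Since $\Delta$ is independent of $\Lambda_T-\Delta$,
\[
\E[e^{x\cdot\Lambda_T}\,|\,\Delta]=e^{x\cdot\Delta}\,\E[e^{x\cdot(\Lambda_T-\Delta)}]\ge\delta\,|e^{z\cdot\Delta}|,
\qquad\delta:=\E\exp\Big(-3\sup_{r\le T}|x\cdot\Lambda_r|\Big)>0.
\]
The variables $e^{z\cdot\Delta}$ are therefore uniformly integrable, and $\phi_z(u,t):=\E[e^{z\cdot\Delta}]$ is continuous on $\{0\le u\le t\le T\}$. It equals $1$ on the diagonal and satisfies $\phi_z(u,t)=\phi_z(u,r)\phi_z(r,t)$ for $u\le r\le t$. By uniform continuity it never vanishes. Hence $\phi_z(0,\cdot)$ has a continuous logarithm vanishing at $0$, namely
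\[
\kappa_t(z)=\lim_{n\to\infty}\sum_{k=1}^n\operatorname{Log}\phi_z\Big(\frac{(k-1)t}{n},\frac{kt}{n}\Big),
\]
where $\operatorname{Log}$ is the principal branch. This formula shows that $\kappa$ is Borel in $(t,z)$.

For $z\in D/2$, divide the increment of $\rho(z,\ee)$ by that of $\rho^S$ over the interval $]kT2^{-n},(k+1)T2^{-n}]$ containing $t$, with $0/0:=0$. Let $\gamma_t(z)$ be the limit of this ratio as $n\to\infty$ when it exists, and $0$ otherwise. Then $\gamma$ is Borel in $(t,z)$. By the martingale convergence theorem, $\gamma(z)$ is a version of $d\rho(z,\ee)/d\rho^S$ for every $z$.

\end{document}
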